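# Walrasian prices by rounding: a short proof of Ben-Zwi's characterization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben-Zwi characterized the Walrasian, minimum Walrasian and maximum Walrasian prices of a gross substitutes market by forbidden over- and under-demanded sets. We give a short proof that starts from the definition of gross substitutes and uses no outside theorem, not even the existence of equilibrium. It rests on one fact: a demanded set stays demanded when all prices are rounded at a common threshold. The correctness of Ben-Zwi's ascending and descending auctions follows from the same fact.

## 1. The theorem

There are $n$ bidders and a set $\Omega$ of $m$ items. Bidder $i$ has a monotone valuation $v_i:2^\Omega\to\mathbb N$ with $v_i(\emptyset)=0$. We write $1_S$ for the indicator vector of $S\subseteq\Omega$, and $1_j$ for $1_{\{j\}}$. For $p\in\mathbb R^m$ put $p(A)=\sum_{j\in A}p_j$. The *utility* of $A$ is $v_i(A)-p(A)$. Let $u_i(p)$ be the maximum utility, and let $D_i(p)$ be the family of *demanded* sets, those attaining it.

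Every valuation is assumed to satisfy *gross substitutes*. As in [3], we require this only at nonnegative integer prices:

> **(GS)** If $p\le q$ in $\mathbb N^m$ and $A\in D_i(p)$, then some $B\in D_i(q)$ contains $\{j\in A:p_j=q_j\}$.

A vector $p$ is *Walrasian* if $\Omega$ has a partition $(X_1,\dots,X_n)$, with empty parts allowed, such that $X_i\in D_i(p)$ for all $i$. Define
$$l^p(S)=\sum_i\min_{A\in D_i(p)}|A\cap S|,\qquad h^p(S)=\sum_i\max_{A\in D_i(p)}|A\cap S|.$$
A set $S$ is *over-demanded* at $p$ if $l^p(S)>|S|$, and *under-demanded* if $h^p(S)<|S|$. It is *weakly* over- or under-demanded if the corresponding weak inequality holds.

**Theorem 1** (Ben-Zwi [3, Theorem 4.1]). *Let $p\in\mathbb N^m$.*

*(a) $p$ is Walrasian if and only if no set is over-demanded and no set is under-demanded.*

*(b) $p$ is the minimum Walrasian vector if and only if no set is over-demanded and no nonempty set is weakly under-demanded.*

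*(c) $p$ is the maximum Walrasian vector if and only if no nonempty set is weakly over-demanded and no set is under-demanded.*

For a single bidder, (b) must be read with the convention of [3] that zero prices are never lowered, so that only sets of positively priced items are tested for weak under-demand. In every other case the theorem holds with or without this convention (Remark 1).

## 2. Previous proofs and what is new

For unit-demand bidders, characterizations of this kind are due to Mishra and Talman [14]. I know two routes to Theorem 1. Both use Ausubel's Lyapunov function [1],
$$L(p)=\sum_i u_i(p)+p(\Omega).$$

**Ben-Zwi's proof** [3] imports five results:

1. Walrasian vectors exist [12] and are the minimizers of $L$ [1, 6].
2. Gross substitutes implies the single improvement property [10].
3. $L$ is submodular [1].
4. The function $l^p$ has a monotonicity property in $p$ [11].
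5. Walrasian vectors form a lattice [10].

It then computes $L(p\pm1_S)$ by an induction, and analyses a closest improving price vector through its level sets.

**Discrete convex analysis** gives the most economical earlier route that I know. Gross substitutes is equivalent to M$^\natural$-concavity [9]. The conjugacy theorem [15] then shows that $L$ is L$^\natural$-convex [17]. One combines the local optimality criterion for such functions with a formula for $L(p\pm1_S)$ and with item 1 above. This framework also covers multi-unit markets, which we do not treat. It underlies the recent auctions of Eickhoff et al. [8] and the 2026 treatment of excess-demand auctions by Murota and Shioura [16]. The derivation is short only once these substantial theorems are granted.

**What is new here is the proof.** It has three short lemmas, all proved below from (GS). It uses no exchange axiom, matroid theory, conjugacy, submodularity, lattice theorem or linear programming duality. One averaging identity, equation (1), gives the existence of equilibrium, the formula for $L(p\pm1_S)$, and all three parts of the theorem.

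The statements of the lemmas are known, and several ideas are borrowed.

- Lemma 1 is due to Gul and Stacchetti [10]. Choosing a closest better set is a standard device (see, for example, [4]).
- Rounding at a common threshold is the idea behind the Lovász extension [13]; see also [5]. Identity (1) is a known consequence of L$^\natural$-convexity [15]. Here it is obtained directly.
- Lemma 3 is due to Kelso and Crawford [12] and Ausubel [1]. Its proof by surcharges is modelled on Rado's deletion proof of Hall's theorem [18], and on the principle that integral optimal values force integral solutions [7]. I have not seen this proof of existence elsewhere.

## 3. Rounding preserves demand

Fix a bidder and drop the index $i$.

First, (GS) extends to all integer prices. Let $p^+=\max(p,0)$ and $N_p=\{j:p_j<0\}$. The utility of $A$ at $p$ is its utility at $p^+$ plus $\sum_{j\in A\cap N_p}|p_j|$. If $B\in D(p^+)$, then by monotonicity $B\cup N_p$ maximizes both terms. Hence $B\cup N_p\in D(p)$, and $D(p)\subseteq D(p^+)$. To obtain (GS) for $p\le q$ in $\mathbb Z^m$, apply it to $p^+\le q^+$ and add $N_q$ to the resulting set.

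**Lemma 1.** *If $p\in\mathbb Z^m$ and $A\notin D(p)$, then some $B$ with $|B\setminus A|\le1$ and $|A\setminus B|\le1$ has higher utility than $A$ at $p$.*

*Proof.* Among the sets better than $A$, choose $B$ with $|A\triangle B|$ minimum. Let the integer $\delta>0$ be its advantage over $A$. No other set $C$ with $A\cap B\subseteq C\subseteq A\cup B$ is better than $A$. Lower the prices in $A\cap B$, and raise those outside $A\cup B$, by a large integer. At the resulting prices, $B$ beats $A$ by $\delta$ and no other set at all beats $A$. Both cases below start from these prices.

Suppose $j,k\in B\setminus A$ are distinct. Raise the price of $k$ by $\delta$. Then $B$, which contains $k$, is still demanded. Now also raise the price of $j$ by $\delta$. Every set containing $k$ is then worse than $A$, contradicting (GS).

Suppose $j,k\in A\setminus B$ are distinct. Lower the price of $j$ by $\delta$. Then $A$, which contains $k$, is demanded. Now raise the price of $j$ back. The only demanded set is $B$, which omits $k$, contradicting (GS). ∎

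For $r\in\mathbb R^m$ and $\theta\in[0,1)$, define the *rounding* $r^\theta\in\mathbb Z^m$ by $r^\theta_j=\lfloor r_j+\theta\rfloor$.

**Lemma 2.** *We have $D(r)\subseteq D(r^\theta)$ for every $\theta\in[0,1)$. Consequently,*
$$u(r)=\int_0^1u(r^\theta)\,d\theta. \tag{1}$$

*Proof.* Suppose $A\notin D(r^\theta)$, and take $B$ from Lemma 1. By integrality, $B$ beats $A$ by at least $1$ at $r^\theta$. The interval $[-\theta,1-\theta)$ contains $0$ and every coordinate of $e=r-r^\theta$. Since $B\setminus A$ and $A\setminus B$ have at most one element each,
$$e(B)-e(A)=e(B\setminus A)-e(A\setminus B)<1.$$
So $B$ still beats $A$ at $r$, and $A\notin D(r)$.

Now fix $A\in D(r)$. Then $u(r^\theta)=v(A)-r^\theta(A)$ for all $\theta$. Integrating, and using $\int_0^1\lfloor x+\theta\rfloor\,d\theta=x$, gives (1). ∎

## 4. Walrasian vectors are the minimizers of $L$

Each $u_i$ is a maximum of nonincreasing affine functions, so it is convex and nonincreasing. Thus $L$ is convex, and (1) also holds with $L$ in place of $u$.

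For every $p\in\mathbb R^m$ and every partition $(X_i)$ of $\Omega$,
$$L(p)\ \ge\ \sum_i\bigl(v_i(X_i)-p(X_i)\bigr)+p(\Omega)\ =\ \sum_i v_i(X_i), \tag{2}$$
with equality if and only if $X_i\in D_i(p)$ for all $i$. In particular, $L$ takes nonnegative integer values on $\mathbb Z^m$, so it has a minimum $\mu$ there. By (1), $\mu$ is also its minimum on $\mathbb R^m$.

**Lemma 3.** *A vector $p\in\mathbb R^m$ is Walrasian if and only if $L(p)=\mu$. In particular, Walrasian vectors exist.*

*Proof.* By (2) and its equality case, it suffices to find a partition with $\sum_i v_i(X_i)\ge\mu$. We do so by pricing all bidders but one out of each item.

Give each bidder a vector of personal surcharges $w_i\in\mathbb N^m$, and put
$$L_w(p)=\sum_i u_i(p+w_i)+p(\Omega).$$
Call $w$ *safe* if $L_w\ge\mu$ on $\mathbb Z^m$. Rounding commutes with integer shifts, so by (1) a safe $w$ has $L_w\ge\mu$ on all of $\mathbb R^m$. The surcharge $w=0$ is safe.

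*Claim.* Let $w$ be safe, let $j$ be an item, and let $a\ne b$ be bidders. Obtain $w'$ from $w$ by adding $1$ to $w_{aj}$, and $w''$ from $w$ by adding $1$ to $w_{bj}$. Then $w'$ or $w''$ is safe.

Otherwise there are $p,q\in\mathbb Z^m$ with $L_{w'}(p)\le\mu-1$ and $L_{w''}(q)\le\mu-1$. Put $r=(p+q+1_j)/2$. For every bidder $i$, the midpoint of $p+w_i'$ and $q+w_i''$ is at most $r+w_i$. Also $p(\Omega)+q(\Omega)=2r(\Omega)-1$. Since each $u_i$ is convex and nonincreasing,
$$2\mu-2\ \ge\ L_{w'}(p)+L_{w''}(q)\ \ge\ 2L_w(r)-1\ \ge\ 2\mu-1.$$
This contradiction proves the claim.

Let $M=\max_i v_i(\Omega)$, and choose a maximal safe $w$ with entries in $\{0,\dots,M\}$. By the claim, each item $j$ has at most one bidder $i$ with $w_{ij}<M$. Give $j$ to that bidder, or to anyone if there is none. This defines a partition $(X_i)$.

At prices $w_i$, a set not contained in $X_i$ has utility at most $0$ for bidder $i$, and a subset of $X_i$ has utility at most $v_i(X_i)$. Therefore
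$$\mu\le L_w(0)=\sum_i u_i(w_i)\le\sum_i v_i(X_i).\qquad∎$$

## 5. Proof of Theorem 1

**Unit steps.** Let $p\in\mathbb Z^m$ and $S\subseteq\Omega$. For small $\varepsilon>0$, every set demanded at $p\pm\varepsilon1_S$ is demanded at $p$. Hence
$$L(p+\varepsilon1_S)-L(p)=\varepsilon\bigl(|S|-l^p(S)\bigr),\qquad L(p-\varepsilon1_S)-L(p)=\varepsilon\bigl(h^p(S)-|S|\bigr).$$
The vector $p\pm\varepsilon1_S$ rounds to $p\pm1_S$ for $\theta$ in an interval of length $\varepsilon$, and to $p$ otherwise. So (1) gives
$$L(p+1_S)-L(p)=|S|-l^p(S),\qquad L(p-1_S)-L(p)=h^p(S)-|S|. \tag{3}$$

**Necessity.** Let $p$ be Walrasian. It minimizes $L$, so by (3) no set is over- or under-demanded.

If a nonempty $S$ is weakly over-demanded, then $p+1_S$ also minimizes $L$, so $p$ is not the maximum Walrasian vector.

If a nonempty $S$ is weakly under-demanded, then $p-1_S$ is likewise Walrasian. For $n\ge2$ this vector is nonnegative, because an item of negative price lies in every demanded set of every bidder. So $p$ is not the minimum. (Remark 1 covers (b) for $n=1$.)

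**Sufficiency.** Each of the three conditions implies that no set is over- or under-demanded. By (3), $L(p\pm1_S)\ge L(p)$ for all $S$.

Let $q\in\mathbb R^m$ be any Walrasian vector. Put $r=(1-\varepsilon)p+\varepsilon q$, with $\varepsilon\in(0,1)$ so small that $|r_j-p_j|<\frac12$ for all $j$. Then $r^\theta$ has the form $p-1_S$ for $\theta<\frac12$, and the form $p+1_S$ for $\theta\ge\frac12$. By (1), convexity, and the minimality of $L(q)$,
$$L(p)\ \le\ \int_0^1L(r^\theta)\,d\theta\ =\ L(r)\ \le\ (1-\varepsilon)L(p)+\varepsilon L(q)\ \le\ L(p).$$
Equality holds throughout. Thus $L(p)=L(q)$ and $p$ is Walrasian, which proves (a). Moreover, $L(r^\theta)=L(p)$ for almost all $\theta$.

If $q_j<p_j$ for some $j$, then for all $\theta$ near $0$ we have $r^\theta=p-1_S$ with $j\in S$. By (3), some nonempty set is then weakly under-demanded. So the condition in (b) forces $p\le q$.

If $q_j>p_j$ for some $j$, then for all $\theta$ near $1$ we have $r^\theta=p+1_S$ with $j\in S$. By (3), some nonempty set is then weakly over-demanded. So the condition in (c) forces $p\ge q$.

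Since $q$ was an arbitrary Walrasian vector, this proves (b) and (c). ∎

**Remark 1 (zero prices and one bidder).** Let $Z=\{j:p_j=0\}$. Adding $Z$ to a demanded set keeps it demanded, so
$$h^p(S)-|S|=h^p(S\setminus Z)-|S\setminus Z|+(n-1)|S\cap Z|.$$
Hence testing only sets disjoint from $Z$ for under-demand or weak under-demand changes none of the conditions, except (b) when $n=1$.

In that case the minimum nonnegative Walrasian vector is $0$, no set is ever over-demanded, and every set is weakly under-demanded. The convention is therefore necessary, and with it both sides of (b) say that $p=0$.

**Remark 2 (real values).** A footnote in [3] asserts that the results extend to real valuations. For Theorem 1, with (GS) assumed at all nonnegative real prices, this follows formally. Clearing denominators gives the theorem over $\mathbb Q$, since our proof compares $p$ with all real Walrasian vectors. For fixed $n$ and $m$, the theorem is a first-order sentence in $(+,<,0)$. By Fourier–Motzkin elimination, such a sentence has the same truth value over $\mathbb Q$ and over $\mathbb R$.

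## 6. The universal auctions

Following [3], and [2] for unit demand, a set $S$ is in *excess demand* at $p$ if it is over-demanded at $p$ and no nonempty $T\subseteq S$ is weakly under-demanded at $p+1_S$. It is in *dearth demand* if it is under-demanded at $p$ and no nonempty $T\subseteq S$ is weakly over-demanded at $p-1_S$.

Call $p\in\mathbb Z^m$ *low* if no nonempty set is weakly under-demanded at $p$. Call it *high* if no nonempty set is weakly over-demanded at $p$.

**Theorem 2** (Ben-Zwi [3, Section 5]).

*(i) If $p$ is low and $S$ is in excess demand at $p$, then $p+1_S$ is low. Conversely, if $S\neq\emptyset$ and $p+1_S$ is low, then $S$ is in excess demand at $p$.*

*(ii) Start at $0$. While some set is in excess demand, raise the prices of any one such set by $1$. This process ends at the minimum Walrasian vector.*

*(iii) The mirror statements hold for high vectors, dearth demand and unit decreases. The descending process starts at $M1_\Omega$, where $M=\max_i v_i(\Omega)$, and ends at the maximum Walrasian vector.*

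*Proof.* By (3), $p$ is low exactly when $L(p-1_T)>L(p)$ for all $T\neq\emptyset$.

(i) The midpoint of $p$ and $p+1_S-1_T$ rounds to $p-1_{T\setminus S}$ for $\theta<\frac12$, and to $p+1_{S\setminus T}$ otherwise. Convexity and (1) give
$$L(p)+L(p+1_S-1_T)\ \ge\ L(p-1_{T\setminus S})+L(p+1_{S\setminus T}).$$
Since $p$ is low, the first term on the right is at least $L(p)$, strictly so if $T\setminus S\ne\emptyset$. Since $S$ is in excess demand, the second is at least $L(p+1_S)$, strictly so if $T\cap S\neq\emptyset$. Thus $L(p+1_S-1_T)>L(p+1_S)$ for all $T\neq\emptyset$, and $p+1_S$ is low.

Conversely, if $S\ne\emptyset$ and $p+1_S$ is low, then $L(p)>L(p+1_S)$. So $S$ is over-demanded at $p$. The other requirement for excess demand holds because $p+1_S$ is low.

(ii) If $n=1$, the process stops at $0$, as required. If $n\geq2$, then $0$ is low because $h^0(T)=n|T|$. By (i), every vector visited is low. Each step decreases the nonnegative integer $L$, so the process stops.

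An inclusion-minimal over-demanded set $S$ is in excess demand, because $L(p+1_{S\setminus T})\ge L(p)>L(p+1_S)$ for all nonempty $T\subseteq S$. Hence no set is over-demanded at the final vector, and Theorem 1(b) applies.

(iii) Reverse the signs of all price changes in these arguments and use Theorem 1(c). For every $n\ge1$, the starting vector is high because each bidder demands $\emptyset$ there. Prices stay nonnegative, because an item of negative price would form a weakly over-demanded set. ∎
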